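\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spa}[2]{\mathbin{{}_{#1}{\otimes}_{#2}}}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{\Large\bfseries A Short Proof that the Spatial Product\\
of Arveson Systems is Intrinsic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Bhat, Liebscher,
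Mukherjee and Skeide that changing the reference units does not change the
spatial product of two Arveson systems. The proof shows that a certain
Lipschitz function has right derivative zero. It needs separability of the
fibres, but no measurability and no structure theory.
\end{abstract}

\section{Introduction}

Arveson \cite{Arv89} reduced the classification of $E_0$-semigroups on
$\mathcal{B}(H)$ up to cocycle conjugacy to that of their \hl{Arveson systems},
which are measurable families $\E=(\E_t)_{t\ge0}$ of separable Hilbert spaces
that factor associatively as $\E_{s+t}=\E_s\otimes\E_t$. A \hl{spatial} Arveson
system carries in addition a \hl{reference unit} $u$, a family of unit vectors
$u_t\in\E_t$ that factors in the same way. Skeide \cite{Ske06} introduced a
product of spatial systems that makes sense even for Hilbert modules. For
spatial Arveson systems $(\E,u)$ and $(\F,v)$, this \hl{spatial product}
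$\E\spa uv\F$ is the subsystem of $\E\otimes\F$ generated by $u\otimes\F$ and
$\E\otimes v$. It is the Arveson system of the minimal dilation of the
\hl{Powers sum} of the corresponding $E_0$-semigroups \cite{Ske03,BLS08}, and
Powers \cite{Pow04} showed that it can differ from the tensor product.

By an example of Tsirelson \cite{Tsi08}, two reference units of one system need
not be related by an automorphism. Nevertheless, Bhat, Liebscher, Mukherjee and
Skeide \cite[Theorem 3.1]{BLMS11} proved that $\E\spa uv\F$ is the same subsystem
of $\E\otimes\F$ for all $u$ and $v$. Consequently, the cocycle conjugacy class of
the dilated Powers sum is the same for all choices of intertwining isometries.

We know of four proofs of this theorem. The one in \cite{BLMS11} writes the
spatial product as an inductive limit, expands the approximating projections over
all sets of dyadic intervals, and resums the result into an operator exponential.
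Liebscher \cite[Theorem 6.1]{Lie14} uses the representation of subsystems by
random closed sets from \cite{Lie09}. Bhat, Lindsay and Mukherjee \cite{BLM18} use
additive units, or roots, and the theorem that a unit and its roots generate the
type I part. Mukherjee \cite[Corollary 4.3]{Muk15} combines that theorem with a
result about cluster systems. Both \cite{BLMS11} and \cite{Muk15} also quote from
\cite[Proposition 3.18]{Lie09} the uniform strong continuity of the projections
associated with a subsystem.

The proof in this note needs none of these tools. Given another unit $v'$ and a
vector $x\in\E_T$, we project $x\otimes v'_T$ onto the spatial product over the time
interval $[0,t]$ only, and let $t$ grow. Between $t$ and $t+h$, the squared norm
drops by at most the product of two factors. The factor coming from $v'$ is
$O(h)$, and the factor coming from $x$ tends to $0$. So the norm never drops. This
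requires continuity only from the right and only at one point at a time, and that
follows in a few lines from separability.

The reduction to the inclusion $\E\otimes v'\subset\E\spa uv\F$ and the projections
we use are those of \cite{BLMS11}. The closest relative of our estimate is the last
step of \cite[proof of Theorem 4.1]{Muk15}, where a uniformly small factor is
summed against the orthogonal pieces of a vector such as a root. The simplification
comes from estimating the unit $v'$ itself, one increment at a time.

\begin{remark}
In the picture of \cite{Lie09,Lie14}, the spatial product is the event that two
independent random sets are disjoint. Our two factors are then the probabilities
that these sets meet $[t,t+h]$. This interpretation plays no part in the proof.
\end{remark}

\section{Arveson systems}

\begin{definition}
A \hl{product system} is a family $\E=(\E_t)_{t\ge0}$ of separable Hilbert spaces,
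with $\E_0=\mathbb{C}$, together with an associative multiplication for which
$x\otimes y\mapsto xy$ defines unitaries $\E_s\otimes\E_t\to\E_{s+t}$. A
\hl{subsystem} is a family of closed subspaces $\G_t\subset\E_t$, with
$\G_0=\mathbb{C}$, such that $\G_s\G_t=\G_{s+t}$. (Products of subspaces are
understood as closed linear spans.) A \hl{unital unit} is a family of unit vectors
$u_t\in\E_t$ with $u_su_t=u_{s+t}$. We write $u$ also for the subsystem
$(\mathbb{C}u_t)_{t\ge0}$.
\end{definition}

The tensor product $\E\otimes\F$ has fibres $\E_t\otimes\F_t$ and multiplication
$(x\otimes y)(x'\otimes y')=xx'\otimes yy'$. Fibrewise intersections of subsystems
are subsystems, so any two subsystems $\G$ and $\G'$ lie in a smallest one,
$\G\vee\G'$.

\begin{definition}
The \hl{spatial product} of product systems $\E$ and $\F$ with unital units $u$ and
$v$ is
\[
  \E\spa uv\F:=(u\otimes\F)\vee(\E\otimes v)\subset\E\otimes\F .
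\]
\end{definition}

\begin{remark}\label{rem:meas}
An Arveson system is a product system with a compatible measurable structure, and
its units and subsystems are required to be measurable. We never use these
requirements. It also makes no difference whether $\vee$ is formed among all
subsystems or among the measurable ones: we shall show that every subsystem
containing $u\otimes\F$ and $\E\otimes v$ for one pair of unital units contains
them for all pairs.
\end{remark}

Fix $T>0$. For a subsystem $\G$ of $\E$ and $0\le s\le t\le T$, let $P^\G_{s,t}$ be
the projection of $\E_T$ onto $\E_s\G_{t-s}\E_{T-t}$. In the factorization
$\E_T=\E_s\otimes\E_{t-s}\otimes\E_{T-t}$ it is
$\one\otimes\mathrm{Pr}_{\G_{t-s}}\otimes\one$. Hence $P^\G_{t,t}=\one$ and
\begin{equation}\label{eq:mult}
  P^\G_{r,t}=P^\G_{r,s}P^\G_{s,t}=P^\G_{s,t}P^\G_{r,s}
  \qquad(r\le s\le t).
\end{equation}

For Arveson systems, the next statement is a weak form of
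\cite[Proposition 3.18]{Lie09}. We prove it directly. The idea of obtaining such
continuity from separability appears in \cite[Section 2]{Tsi02}.

\begin{proposition}\label{prop:cont}
Let $u$ be a unital unit of $\E$, let $x\in\E_T$ and $0\le t<T$. Then
$P^u_{t,t+h}x\to x$ as $h\downarrow0$.
\end{proposition}

\begin{proof}
On $\E_t\otimes\E_{T-t}$ we have $P^u_{t,t+h}=\one\otimes P^u_{0,h}$, so it suffices
to treat $t=0$ (for every $T$). The ranges $u_h\E_{T-h}$ of the $P^u_{0,h}$ increase
as $h\downarrow0$. We must therefore show that a vector $y\in\E_T$ orthogonal to all
of them is zero. Put
\[
  y_r:=u_r\,y\,u_{T-r}\in\E_{2T}\qquad(0<r<T).
\]
For $0<r<r+h<T$, cancelling $u_r$ on the left and $u_{T-r-h}$ on the right gives
\[
  \ip{y_r}{y_{r+h}}=\ip{yu_h}{u_hy}=0,
\]
because $u_hy\in(u_h\E_{T-h})\E_h$ and $y\perp u_h\E_{T-h}$. Thus the $y_r$ are
uncountably many orthogonal vectors of norm $\norm y$. Since $\E_{2T}$ is separable,
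$y=0$.
\end{proof}

For measurable units the following consequence is standard \cite{Arv89}.

\begin{corollary}\label{cor:units}
For any two unital units $v$ and $v'$ of a product system there is $c\ge0$ such
that $1-|\ip{v_h}{v'_h}|^2\le ch$ for all $h\ge0$.
\end{corollary}

\begin{proof}
The function $a(h):=|\ip{v_h}{v'_h}|^2\in[0,1]$ satisfies $a(s+t)=a(s)a(t)$. It is
positive, since $a(h)=\norm{P^v_{0,h}v'_T}^2\to1$ as $h\downarrow0$. So $-\log a$ is
additive and nonnegative, hence linear, and $a(h)=e^{-ch}\ge1-ch$.
\end{proof}

\section{Invariance of the spatial product}

Here is the theorem of \cite{BLMS11}, in its strong form as an equality of
subsystems.

\begin{theorem}\label{thm}
Let $\E$ and $\F$ be product systems, for instance Arveson systems. Let $u,u'$ be
unital units of $\E$, and let $v,v'$ be unital units of $\F$. Then
\[
  \E\spa uv\F=\E\spa{u'}{v'}\F
\]
inside $\E\otimes\F$. In particular, the two spatial products are isomorphic.
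\end{theorem}

Everything follows from one lemma, which we prove after drawing the conclusions.

\begin{lemma}\label{lem}
If a subsystem $\cH$ of $\E\otimes\F$ contains $u\otimes\F$ and $\E\otimes v$, then
it contains $\E\otimes v'$.
\end{lemma}

Exchanging the roles of $\E$ and $\F$, we see that $\cH$ contains $u'\otimes\F$ as
well. For $\cH=\E\spa uv\F$ this gives $\E\spa{u'}{v'}\F\subset\E\spa uv\F$.
Exchanging primed and unprimed units gives the reverse inclusion, and
Theorem~\ref{thm} follows. We also recover the unit-free description from
\cite{BLMS11}.

\begin{corollary}
Let $\E^0$ and $\F^0$ be the subsystems generated by all unital units of $\E$ and
of $\F$. Then $\E\spa uv\F=(\E^0\otimes\F)\vee(\E\otimes\F^0)$. In particular,
$\E\spa uv\F=\E\otimes\F$ if one of the factors is generated by its units.
\end{corollary}

\begin{proof}
The inclusion $\subset$ is clear. The fibres of $\F^0$ are spanned by products
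$v^1_{t_1}\cdots v^n_{t_n}$ of unital units, so the subsystems $\E\otimes v'$
together generate $\E\otimes\F^0$. By Lemma~\ref{lem}, this lies in $\E\spa uv\F$.
The same holds for $\E^0\otimes\F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem}]
Fix $T>0$ and a unit vector $x\in\E_T$, and put $z:=x\otimes v'_T$. We have to show
that $z\in\cH_T$. Write $P=P^u$, $Q=P^v$ and $R=P^\cH$ for the projections on
$\E_T$, $\F_T$ and $\E_T\otimes\F_T$, respectively. By hypothesis, $R_{s,t}$
dominates the two commuting projections $P_{s,t}\otimes\one$ and
$\one\otimes Q_{s,t}$. Therefore
\begin{equation}\label{eq:dom}
  \one-R_{s,t}\le(\one-P_{s,t})\otimes(\one-Q_{s,t}).
\end{equation}
Let $f(t):=\norm{R_{0,t}z}^2$, so that $f(0)=1$. For $0\le t<t+h\le T$, we use
\eqref{eq:mult}, \eqref{eq:dom} and Corollary~\ref{cor:units} in turn:
\begin{align*}
  0\le f(t)-f(t+h)
  &=\norm{R_{0,t}(\one-R_{t,t+h})z}^2\\
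  &\le\norm{(\one-P_{t,t+h})x}^2\,\norm{(\one-Q_{t,t+h})v'_T}^2\\
  &=\norm{(\one-P_{t,t+h})x}^2\,\bigl(1-|\ip{v_h}{v'_h}|^2\bigr)\\
  &\le ch\,\norm{(\one-P_{t,t+h})x}^2 .
\end{align*}
The last norm is at most $1$, so $f$ is Lipschitz. It tends to $0$ as
$h\downarrow0$ by Proposition~\ref{prop:cont}, so $f$ has right derivative $0$ at
every $t\in[0,T)$. Hence $f$ is constant. (For each $\varepsilon>0$, the largest
$t\in[0,T]$ with $f(t)\ge1-\varepsilon t$ must be $T$.) Thus
$\norm{R_{0,T}z}=\norm z$, which means that $z\in\cH_T$.
\end{proof}

\begin{remark}
The equality in Theorem~\ref{thm} fails without separability. Let $\E_t$ have an
orthonormal basis $(e_\alpha)$ indexed by the right-continuous step functions
$\alpha\colon[0,t)\to\{0,1\}$ with finitely many jumps, and multiply by
concatenation. The constant functions $0$ and $1$ give unital units $u$ and $u'$.
The vectors $e_\alpha\otimes e_\beta$ with $\min(\alpha,\beta)=0$ span a subsystem
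that contains $\E\spa uu\E$ and is orthogonal to $u'_t\otimes u'_t$ for $t>0$. So
$\E\spa uu\E\ne\E\spa{u'}{u'}\E$.
\end{remark}

\end{document}
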